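\documentclass[oneside,11pt]{amsart}

\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\NTP}{${\rm NTP}_2$}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Exp}{\mathbf E}

\title{Type-definable fields in NIP theories}
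\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C60, 12L12}
\keywords{Type-definable field, model theory, independence property, chain condition, Artin-Schreier extension}

\begin{document}

\begin{abstract}
We show that a field which is type-definable in an NIP theory is an intersection of definable fields, in every characteristic. This was known for stable theories, and it fails in NIP theories for groups and for integral domains. The proof applies a chain condition to the scalar multiples of a finitely supported measure, in the way Milliet applies it to the scalar multiples of an additive subgroup of a division ring. It follows that an infinite type-definable field in an NIP theory has no Artin-Schreier extension, which answers a question of Kaplan, Scanlon and Wagner. A direct argument extends this last statement to $n$-dependent theories, and bounds the number of such extensions in \NTP{} theories.
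\end{abstract}

\maketitle

\section{Introduction}

Hrushovski proved that a group which is type-definable in a stable theory is an intersection of definable groups \cite{Hru}, and the same is true of fields \cite[Chapter 5]{Poi}. Definable envelopes were later obtained by Wagner in supersimple theories \cite[Chapter 5]{Wag}, and by Milliet for groups, rings and fields that are type-definable without parameters in a small theory \cite{Mil11}. Such results make theorems on definable fields available for the fields that compactness arguments produce. For instance, the recent theorem of Conant, Freitag, Terry and Ye that infinite stable fields of characteristic $p$ are separably closed \cite[Theorem 1.1]{CFTY} passes at once to type-definable fields in stable theories.

Much less is known in NIP theories. A type-definable group need not be an intersection of definable ones, and Kaplan and Shelah showed that the Baldwin-Saxl chain condition fails for type-definable groups \cite{KS}. After proving that an infinite NIP field has no Artin-Schreier extension \cite[Theorem 4.3]{KSW}, Kaplan, Scanlon and Wagner raised the same question for type-definable fields. They showed that such a field has either none or unboundedly many of these extensions, and that it has none under an additional chain condition \cite[Section 4]{KSW}. Kaplan and Shelah settled the case of strongly$^2$ dependent theories \cite{KS}. Type-definable fields also appear in Chernikov and Hempel's programme on $n$-dependent fields \cite[Section 1]{CH}. To our knowledge, it was not known whether a type-definable field in an NIP theory must lie in any definable field at all.

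We prove that a field type-definable over a set $A$ in an NIP theory is the intersection of a directed family of $A$-definable fields (Theorem~\ref{main}). This answers the question of Kaplan, Scanlon and Wagner (Corollary~\ref{AS}) and extends Johnson's henselianity theorem to type-definable fields (Corollary~\ref{hens}). For Artin-Schreier extensions alone there is a much shorter argument, which also covers $n$-dependent and \NTP{} theories (Theorem~\ref{beyond}).

The proof of Theorem~\ref{main} is modelled on Milliet's proof that an NIP division ring $D$ of characteristic $p$ has finite dimension over its centre \cite[Theorem 6.1]{Mil}, which itself builds on \cite{KSW}. There, one studies the multiples $b\cdot S$ of an additive subgroup $S$ of $D$. Under stability, all of them intersect in a definable ideal. Under NIP, one only knows that among $n+1$ of them one is redundant. But if the scalars $b$ are well chosen, Euclidean division in a ring of twisted polynomials turns this single redundancy into an exact algebraic statement. In our situation there is no definable subgroup to begin with. We replace it by a measure with finite support, multiply this measure by the values of pairwise comaximal polynomials, and exploit one redundancy by Euclidean division in $\Z[T]$ and in $\Z$. The outcome is an analogue of Lebesgue's density theorem (Proposition~\ref{density}), from which a definable field can be read off. Two further ingredients are borrowed. The use of the Vapnik-Chervonenkis theorem to handle approximate stabilisers is familiar from \cite{HP} and \cite{AFZ}. The passage from a ring ``up to a scalar'' to its field of fractions comes from the theory of locally bounded field topologies (see \cite{PZ}).

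Throughout, we work in a large saturated model of a complete theory. A set is \emph{type-definable over} a small set $A$ if it is an intersection of $A$-definable sets of finite, possibly imaginary, tuples. A field is type-definable over $A$ if its domain and the graphs of its operations are.

\begin{definition}[Shelah]
A theory is \emph{NIP} if for every formula $\phi(\bar x,\bar y)$ there is $n\in\mathbf N$ for which one cannot find tuples $\bar b_1,\dots,\bar b_n$ and $(\bar a_J\colon J\subset\{1,\dots,n\})$ with
\[\models\phi(\bar a_J,\bar b_j)\iff j\in J.\]
\end{definition}

\begin{fact}[Baldwin and Saxl \cite{BS}]\label{BS}
In an NIP theory, for every formula $\phi$ there is $n\geqslant2$ such that, whenever $n$ subgroups of a group are defined by instances of $\phi$, one of them contains the intersection of the others.
\end{fact}

The number $n$ does not depend on the ambient group. Indeed, if $a_j$ lies in all the subgroups but the $j$th, then the product of the $a_i$ with $i\notin J$ lies in the $j$th subgroup exactly when $j\in J$.

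\section{Examples of type-definable fields and rings}\label{S:ex}

Let $F$ be a saturated, imperfect, separably closed field of characteristic $p$. Its theory is stable, hence NIP. The subfields $F^{p^n}$ form a strictly decreasing chain, so their intersection is a type-definable field which is not definable. An intersection of definable fields is therefore the most one can ask for.

Now let $R$ be a saturated real closed field. By o-minimality, the only definable subgroups of $(R,+)$ are $\{0\}$ and $R$. So the type-definable group of infinitesimals is not an intersection of definable groups. If $a\in R$ is larger than every integer, the set
\[\mathcal O=\{x\in R\colon |x|^n\leqslant a\text{ for all }n\in\mathbf N\}\]
is a type-definable valuation ring, and no definable additive group lies between $\mathcal O$ and $[-a,a]$. Theorem~\ref{main} thus fails for integral domains, and its proof has to use division.

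\section{Preliminaries on type-definable fields}

Until the end of Section~\ref{S:NIP}, the theory is NIP and $K$ is a field type-definable over $A$. A finite type-definable set is definable, so we assume that $K$ is infinite.

\subsection{Neighbourhoods}\label{S:nbhd}
Put $0^{-1}=0$. By compactness, addition, subtraction, multiplication and inversion on $K$ are restrictions of $A$-definable maps on the whole ambient sort. We fix such maps and denote them by the usual symbols. A \emph{neighbourhood} is an $A$-definable set containing $K$. If a formula over $A$ holds of all tuples from $K$, then by compactness it holds of all tuples from some neighbourhood.

We write $X_0$ for a neighbourhood whose elements satisfy the field axioms, together with the finitely many universal consequences of these axioms that are used in Sections~\ref{S:st} and~\ref{S:NIP}. It can be chosen inside any given neighbourhood. A \emph{subfield of $X_0$} is a subset that contains $0$ and $1$ and is closed under the four operations. Such a set is a field, and any nonempty family of subfields of $X_0$ intersects in a subfield of $X_0$. By compactness again, we fix neighbourhoods
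\[X_0\supset X_1\supset\dots\supset X_{10}\]
such that the four operations, applied to elements of $X_{i+1}$, take their values in $X_i$.

\subsection{Reduction to finite subsets}

\begin{lemma}\label{hull}
Let $\theta(x,\bar z)$ be a formula over $A$. Suppose that every finite subset of $K$ is contained in a subfield of $X_0$ defined by an instance of $\theta$. Then $K$ is contained in an $A$-definable subfield of $X_0$.
\end{lemma}

\begin{proof}
Call \emph{$\theta$-field} a subfield of $X_0$ defined by an instance of $\theta$. The parameters of $\theta$-fields form an $A$-definable set. Let $n$ be given by Fact~\ref{BS} for the formula $\theta(x,\bar z)\wedge\theta(x,\bar z')$. There are no $\theta$-fields $F_0,\dots,F_n$ and elements $a_0,\dots,a_n$ with
\begin{equation}\label{eq:pattern}
a_i\in F_j\iff i\neq j,
\end{equation}
for otherwise none of the additive subgroups $F_0\cap F_1,\dots,F_0\cap F_n$ of $F_0$ would contain the intersection of the others.

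By compactness, there is a neighbourhood $Y$ any $n$ elements of which lie in a common $\theta$-field. Then every finite subset of $Y$ lies in a $\theta$-field. Indeed, a minimal counterexample $S$ would have more than $n$ elements, and for each $a\in S$ some $\theta$-field would contain $S\setminus\{a\}$ but not $a$. This is the pattern \eqref{eq:pattern}.

For finite $S\subset Y$, let $\langle S\rangle$ be the intersection of all the $\theta$-fields containing $S$. These fields form an upward directed family, so their union $F$ is a subfield of $X_0$ containing $Y$. Let $x\in F$, and take $S$ minimal with $x\in\langle S\rangle$. For each $a\in S$, some $\theta$-field contains $S\setminus\{a\}$ but not $x$, hence not $a$. As \eqref{eq:pattern} is impossible, $S$ has at most $n$ elements. So $x\in F$ if and only if there are $y_1,\dots,y_n\in Y$ such that every $\theta$-field containing them contains $x$. This defines $F$ over $A$.
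\end{proof}

\section{Preliminaries on finitely supported measures}\label{S:meas}

By a \emph{measure} we always mean a probability measure with finite support. A family of subsets of $K^d$ is \emph{uniform} if its members are traces on $K^d$ of instances of a single formula. The parameters of these instances need not lie in $K$.

\subsection{Sampling}
We use two classical consequences of NIP, both proved in \cite[Chapter 6]{Sim}.

\begin{fact}[Sauer and Shelah]\label{SS}
For every uniform family $\B$, the number of atoms of the Boolean algebra generated by $r$ members of $\B$ is bounded by a polynomial in $r$.
\end{fact}

\begin{fact}[Vapnik and Chervonenkis]\label{VC}
For every uniform family $\B$ of subsets of $K^d$ and every $\eps>0$, there is $\ell\in\mathbf N$ with the following property. For every measure $\kappa$ on $K^d$, there are $\lambda_1,\dots,\lambda_\ell\in K^d$ such that
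\[\left|\kappa(B)-\frac{|\{i\colon\lambda_i\in B\}|}{\ell}\right|\leqslant\eps\quad\text{for all }B\in\B.\]
\end{fact}

We call $(\lambda_1,\dots,\lambda_\ell)$ an \emph{$\eps$-sample} of $\kappa$. The following packing property is a well-known consequence.

\begin{corollary}\label{pack}
For every uniform family $\B$ and every $\eps>0$, there is $Q\geqslant2$ such that for any measure $\kappa$ and any $B_1,\dots,B_Q\in\B$, one has $\kappa(B_k\triangle B_l)\leqslant\eps$ for some $k<l$.
\end{corollary}

\begin{proof}
Apply Fact~\ref{VC} to the symmetric differences of two members of $\B$, and put $Q=2^\ell+1$. Two of the sets $B_k$ agree on an $\eps$-sample of $\kappa$.
\end{proof}

\subsection{An approximate chain condition}
A family of subsets of $K$ is \emph{affine} if it is uniform and invariant under the maps $x\mapsto cx+a$ with $c\in K^\times$ and $a\in K$. Every uniform family of subsets of $K$ is contained in an affine one. Fix a nonempty affine family $\B$. For a measure $\kappa$ on $K$ and $a\in K$, put
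\[\|a\|_\kappa=\sup_{B\in\B}|\kappa(B-a)-\kappa(B)|.\]
We say that $\kappa$ is \emph{$\eps$-invariant under $a$} if $|\kappa(Z-a)-\kappa(Z)|\leqslant\eps$ for {\bf every} subset $Z$ of $K$. This implies $\|a\|_\kappa\leqslant\eps$. For $c\in K^\times$, we write $c\kappa$ for the image of $\kappa$ under multiplication by $c$.

\begin{lemma}\label{norm}
Let $\kappa$ and $\kappa'$ be measures on $K$, let $a,b\in K$ and let $c\in K^\times$.
\begin{enumerate}
\item One has $\|a+b\|_\kappa\leqslant\|a\|_\kappa+\|b\|_\kappa$.
\item One has $\|ca\|_{c\kappa}=\|a\|_\kappa$.
\item If $\|x\|_{\kappa'}\leqslant\alpha$ for all $x\in\supp\kappa$, then $\|a\|_{\kappa'}\leqslant\|a\|_\kappa+2\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two points hold because $\B$ is affine. For the third, consider the convolution
\[\kappa''(B)=\sum_x\kappa(\{x\})\,\kappa'(B-x)=\sum_y\kappa'(\{y\})\,\kappa(B-y).\]
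The first expression gives $|\kappa''(B)-\kappa'(B)|\leqslant\alpha$ for all $B\in\B$, and the second gives $\|a\|_{\kappa''}\leqslant\|a\|_\kappa$.
\end{proof}

\begin{lemma}[approximate chain condition]\label{chain}
For every $\eps>0$ there is $n\geqslant1$ with the following property. Let $Z_0,\dots,Z_n$ be subsets of $K$ containing $0$. Let $\nu_0,\dots,\nu_n$ be measures on $K$ such that $\nu_j$ is $\eps/5$-invariant under every element of $\sum_{k\neq j}Z_k$. Then there is $j$ such that
\[\|a\|_{\nu_j}\leqslant\eps\quad\text{for all }a\in Z_j.\]
\end{lemma}

\begin{proof}
Let $\ell$ be given by Fact~\ref{VC} for $\B$ and $\eps/5$. Suppose that the conclusion fails. For each $j$, choose $a_j\in Z_j$ and $B_j\in\B$ with $|\nu_j(B_j-a_j)-\nu_j(B_j)|>\eps$, and an $\eps/5$-sample $(\lambda_{j,1},\dots,\lambda_{j,\ell})$ of $\nu_j$.

For $J\subset\{0,\dots,n\}$, put $a_J=\sum_{k\in J}a_k$. By invariance, $\nu_j(B_j-a_J)$ is within $\eps/5$ of $\nu_j(B_j-a_j)$ if $j\in J$, and within $\eps/5$ of $\nu_j(B_j)$ otherwise. Hence, if $j\in J\setminus J'$,
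\[|\nu_j(B_j-a_J)-\nu_j(B_j-a_{J'})|>3\eps/5.\]
So some $\lambda_{j,i}$ lies in exactly one of $B_j-a_J$ and $B_j-a_{J'}$. In other words, $B_j-\lambda_{j,i}$ contains exactly one of $a_J$ and $a_{J'}$. The $(n+1)\ell$ sets $B_j-\lambda_{j,i}$ belong to $\B$ and thus generate at least $2^{n+1}$ atoms. For large $n$, this contradicts Fact~\ref{SS}.
\end{proof}

\subsection{A measure that absorbs its multiples}

\begin{proposition}\label{absorb}
Let $E\subset K$ be finite and let $\eta>0$. There are a measure $\kappa$ on $K$ and an element $s\in K^\times$ such that $\kappa$ is $\eta$-invariant under $1$ and
\[\|sta\|_\kappa\leqslant\eta\quad\text{for all }t\in E\text{ and }a\in\supp\kappa.\]
\end{proposition}

\begin{proof}
We may assume that $E=\{t_1,\dots,t_m\}\subset K^\times$ with $m\geqslant1$. Put $\eps=\eta/(4m+2)$, and let $n$ be given by Lemma~\ref{chain}.

The polynomials defined by $G_0=T$ and $G_{k+1}=G_0\cdots G_k+1$ are monic, nonconstant and pairwise comaximal in $\Z[T]$. In particular, each $t_i$ is a root of at most one of them. Choose $n+1$ of them with no root in $E$, and raise these to suitable powers. We obtain monic, pairwise comaximal $g_0,\dots,g_n\in\Z[T]$ of a common degree $e\geqslant1$, with $g_j(t_i)\neq0$ for all $i$ and $j$. Put $\hat g_j=\prod_{k\neq j}g_k$, which is invertible modulo $g_j$. By Euclidean division and the Chinese Remainder Theorem, every $f\in\Z[T]$ of degree less than $(n+1)e$ has a unique decomposition
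\begin{equation}\label{eq:crt}
f=\hat g_0f_0+\dots+\hat g_nf_n\quad\text{with }f_j\in\Z[T]\text{ and }\deg f_j<e,
\end{equation}
and each $f_j$ depends $\Z$-linearly on $f$.

Let $P$ be the group of polynomials in $\Z[T_1,\dots,T_m]$ of degree less than $ne$ in each variable. It has rank $r=(ne)^m$. Let $P_N$ be the set of those whose coefficients have absolute value at most $N$, and let $I_N\subset K$ be its image under evaluation at $\bar t=(t_1,\dots,t_m)$. For an integer $N\geqslant1$, let $\kappa_N$ be the image of the uniform measure on $P_N$. Its support is $I_N$. Counting lattice points in a box, one sees that
\begin{equation}\label{eq:box}
\kappa_N\text{ is $(rM/N)$-invariant under every element of }I_M.
\end{equation}
For $u\in K$, put
\[\delta(u;M,N)=\max\{\|ua\|_{\kappa_N}\colon a\in I_M\}.\]
If $v\in K^\times$, Lemma~\ref{norm}(2) and (3), applied to the measures $v\kappa_N$ and $\kappa_{N'}$, give
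\begin{equation}\label{eq:comp}
\delta(vu;M,N')\leqslant\delta(u;M,N)+2\delta(v;N,N').
\end{equation}
We first absorb each $t_i$, at the cost of a larger box.

\begin{claim}\label{C1}
There is an integer $C\geqslant1$ such that for every $i$ and every integer $N\geqslant1$, some $s_i\in K^\times$ satisfies $\delta(s_i;N,CN)\leqslant2\eps$ and $\delta(s_it_i;N,CN)\leqslant2\eps$.
\end{claim}

Any $f\in P_N\cup T_iP_N$ has degree less than $(n+1)e$ in $T_i$. Applying \eqref{eq:crt} to the coefficient of each monomial in the other variables, we write $f=\sum_j\hat g_j(T_i)f_j$, where $f_j$ has degree less than $e$ in $T_i$ and less than $ne$ in the other variables. Put
\[Z_j=\{\hat g_j(t_i)f_j(\bar t)\colon f\in P_N\cup T_iP_N\}.\]
For $k\neq j$, the polynomial $(\hat g_k/g_j)(T_i)f_k$ belongs to $P$ and depends linearly on $f$. So it belongs to $P_{C_0N}$ for some integer $C_0$ independent of $N$, $f$, $i$, $j$ and $k$. Hence
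\[\sum_{k\neq j}Z_k\subset g_j(t_i)\,I_{nC_0N}.\]
Take $C\geqslant5rnC_0/\eps$. By \eqref{eq:box}, the measure $\nu_j=g_j(t_i)\kappa_{CN}$ is $\eps/5$-invariant under the elements of this sum. Lemma~\ref{chain} provides $j$ such that $\|a\|_{\nu_j}\leqslant\eps$ on $Z_j$. By Lemma~\ref{norm}(1), one has $\|f(\bar t)\|_{\nu_j}\leqslant\eps+\eps/5$ for all $f\in P_N\cup T_iP_N$. By Lemma~\ref{norm}(2), the element $s_i=g_j(t_i)^{-1}$ is as required in Claim~\ref{C1}.

The same argument in $\Z$ shrinks the box back to its original size.

\begin{claim}\label{C2}
For every integer $M\geqslant1$ and every large enough integer $N$, some $s_0\in K^\times$ satisfies $\delta(s_0;MN,N)\leqslant2\eps$.
\end{claim}

Choose distinct primes $q_0,\dots,q_n\geqslant2rM/\eps$, different from the characteristic of $K$. Let $q$ be their product, put $\hat q_j=q/q_j$, and let $N\geqslant5rnq/\eps$. Put $Z_j=\hat q_jI_{q_j}$ and $\nu_j=q_j\kappa_N$. One has $\sum_{k\neq j}Z_k\subset q_jI_{nq}$, so $\nu_j$ is $\eps/5$-invariant under the elements of this sum. Lemma~\ref{chain} provides $j$ such that $\|a\|_{\nu_j}\leqslant\eps$ on $Z_j$.

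As $\hat q_j$ is invertible modulo $q_j$, any $f\in P_{MN}$ can be written $f=\hat q_jf'+q_jf''$ with $f'\in P_{q_j}$ and $f''\in P$. The coefficients of $f''$ are bounded in absolute value by
\[\frac{MN+q}{q_j}\leqslant\frac{\eps N}{2r}+q\leqslant\frac{\eps N}{r}.\]
By \eqref{eq:box}, one has $\|q_jf''(\bar t)\|_{\nu_j}\leqslant\eps$, whence $\|f(\bar t)\|_{\nu_j}\leqslant2\eps$. So $s_0=q_j^{-1}$ is as required in Claim~\ref{C2}.

To conclude, fix $N\geqslant r/\eta$ and $s_0$ as in Claim~\ref{C2} for $M=C^m$. For $1\leqslant i\leqslant m$, let $s_i$ be given by Claim~\ref{C1} with $C^{i-1}N$ in place of $N$. Put $\kappa=\kappa_N$ and $s=s_0s_1\cdots s_m$. Each $st_i$ has the form $s_0u_m\cdots u_1$ with $u_k\in\{s_k,s_kt_k\}$. Applying \eqref{eq:comp} along the sizes $N,CN,\dots,C^mN,N$, we get
\[\delta(st_i;N,N)\leqslant2\eps+4m\eps=\eta.\]
Since $1\in I_1$, the measure $\kappa$ is $\eta$-invariant under $1$ by \eqref{eq:box}.
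\end{proof}

\subsection{Points of density}

\begin{proposition}\label{density}
Let $\B_0$ be a uniform family of subsets of $K$, let $E\subset K$ be finite and let $0<\gamma<1$. There are a measure $\kappa$ on $K$ and an element $s\in K^\times$ such that:
\begin{enumerate}
\item every subset of $K$ of measure greater than $2/3$ contains two elements differing by $1$;
\item for every $B\in\B_0$ with $\kappa(B)>\gamma$ and every $u\in sE$, there is $a\in K$ with
\[\kappa(\{x\in K\colon a+ux\in B\})>1-\gamma.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps=\gamma^2/10$. Let $Q$ be given by Corollary~\ref{pack} for $\eps$ and the uniform family of the sets
\[\{(x,y)\in K^2\colon x+cy\in B\}\quad\text{with }B\in\B_0\text{ and }c\in K.\]
Fix distinct $c_1,\dots,c_Q\in K$ with $c_1=0$. Let $\B$ be an affine family containing $\B_0$ and all symmetric differences of two translates of a member of $\B_0$. Apply Proposition~\ref{absorb} to $\B$, with $\eta=\eps/Q^2$ and with the finite set
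\[E'=\left\{t\,\frac{c_l-c_k}{c_j-c_i}\colon t\in E,\ 1\leqslant i<j\leqslant Q,\ 1\leqslant k,l\leqslant Q\right\}\supset E.\]
This gives $\kappa$ and $s$. If $Z$ and $Z-1$ are disjoint, then $2\kappa(Z)\leqslant1+\eta$, which proves (1).

For (2), fix $B$ and $u$. Write $x\not\sim y$ when exactly one of $x$ and $y$ belongs to $B$. By the choice of $\B$, for a random variable $\lambda$ of law $\kappa$ and fixed $y,y',z\in K$, one has
\begin{equation}\label{eq:shift}
\left|\Prob(\lambda+z+y\not\sim\lambda+z+y')-\Prob(\lambda+y\not\sim\lambda+y')\right|\leqslant\|z\|_\kappa.
\end{equation}
Let $\lambda$, $\mu'$ and $\mu_{ij}$ (for $1\leqslant i<j\leqslant Q$) be independent random variables of law $\kappa$, and put
\[\sigma=\sum_{i<j}\frac{u\mu_{ij}}{c_j-c_i}.\]
Corollary~\ref{pack}, applied to the law of $(\lambda,\sigma)$, provides $k<l$ such that
\[\Prob(\lambda+c_k\sigma\not\sim\lambda+c_l\sigma)\leqslant\eps.\]
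Every value of $c_k\sigma$ is a sum of fewer than $Q^2$ elements of $sE'\cdot\supp\kappa$, so $\|c_k\sigma\|_\kappa\leqslant\eps$. Conditioning on $\sigma$ and using \eqref{eq:shift}, we get
\[\Prob\big(\lambda\not\sim\lambda+(c_l-c_k)\sigma\big)\leqslant2\eps.\]
Now $(c_l-c_k)\sigma=\rho+u\mu$, where $\mu=\mu_{kl}$ and $\rho$ depends only on the other $\mu_{ij}$. So some value $\rho_0$ of $\rho$ satisfies $\Prob(\lambda\not\sim\lambda+\rho_0+u\mu)\leqslant2\eps$. The same holds with $\mu'$ in place of $\mu$, whence
\[\Prob(\lambda+\rho_0+u\mu\not\sim\lambda+\rho_0+u\mu')\leqslant4\eps.\]
As above, $\|\rho_0\|_\kappa\leqslant\eps$. Conditioning on $(\mu,\mu')$ and using \eqref{eq:shift} again, we obtain
\[\Prob(\lambda+u\mu\not\sim\lambda+u\mu')\leqslant5\eps.\]
Put $d(a)=\kappa(\{x\colon a+ux\in B\})$. The last inequality reads $\Exp[2d(\lambda)(1-d(\lambda))]\leqslant5\eps$. If $d\leqslant1-\gamma$ everywhere, it follows that $\Exp[d(\lambda)]\leqslant\gamma/4$. But since $E\subset E'$, one has
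\[\Exp[d(\lambda)]=\Exp[\kappa(B-u\mu)]\geqslant\kappa(B)-\eta>\gamma-\eps>\gamma/4,\]
a contradiction.
\end{proof}

\section{The stable case recalled}\label{S:st}

To explain the construction of the next section, we recall the classical argument for a stable theory \cite[Chapter 5]{Poi}. By Hrushovski's theorem for groups, there is a definable additive group $S$ with $K\subset S\subset X_{10}$. By the stable chain condition,
\[H=\bigcap_{b\in K^\times}b\cdot S\]
is a finite subintersection, hence definable, and it is invariant under multiplication by $K$. So $R=\{r\in H\colon rH\subset H\}$ is a definable ring containing $K$, and its fractions form a definable subfield of $X_0$.

Neither of these two uses of stability has a counterpart in NIP theories. However, the last step needs less than they provide. By Lemma~\ref{hull}, it is enough to capture a finite subset $E$ of $K$ in a uniform way. Moreover, $H$ need not be a group. It is enough that $uH+u'H\subset H$ for all $u$ and $u'$ in some multiple $sE$, because the scalar $s$ cancels in fractions.

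\section{The NIP case}\label{S:NIP}

\begin{theorem}\label{main}
In an NIP theory, a field that is type-definable over $A$ is the intersection of a downward directed family of $A$-definable fields, of each of which it is a subfield.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{S:nbhd}. Since $X_0$ can be taken inside any neighbourhood, it suffices to find an $A$-definable subfield of $X_0$ containing $K$. We shall verify the hypothesis of Lemma~\ref{hull}. For $h,c,x\in X_0$, put
\[B(h,c)=\{\lambda\in K\colon h+c\lambda\in X_{10}\}\quad\text{and}\quad D(h,c,x)=B(h,c)\setminus B(h+cx,c).\]
If $B(h,c)$ contains two distinct elements $\lambda$ and $\lambda'$, then
\begin{equation}\label{eq:bound}
c=\big((h+c\lambda)-(h+c\lambda')\big)(\lambda-\lambda')^{-1}\in X_8\quad\text{and}\quad h=(h+c\lambda)-c\lambda\in X_6.
\end{equation}
The sets $D(h,c,x)$ form a uniform family $\B_0$. Put $\gamma=1/20$, and let $\ell$ be given by Fact~\ref{VC} for $\B_0$ and $\gamma$.

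Now let $E$ be a finite subset of $K$. We may assume that it contains $1$ and $-1$. Let $\kappa$ and $s$ be given by Proposition~\ref{density}, let $\bar\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a $\gamma$-sample of $\kappa$, and put $\nu(B)=|\{i\colon\lambda_i\in B\}|/\ell$. Thus $\nu$ and $\kappa$ differ by at most $\gamma$ on $\B_0$. We define
\[H=\{x\in X_0\colon\nu(D(h,c,x))\leqslant3/4\text{ for all }h,c\in X_6\}.\]
This set is defined, with parameters $\bar\lambda$, by a formula over $A$ that does not depend on $E$.

\begin{claim}\label{C3}
One has $\{0,1\}\subset H\subset X_9$.
\end{claim}

The set $D(h,c,0)$ is empty, so $0\in H$. If $\lambda\in D(h,c,1)$, then $\lambda+1\notin B(h,c)$. So no two elements of $D(h,c,1)$ differ by $1$, and $\nu(D(h,c,1))\leqslant2/3+\gamma<3/4$ by Proposition~\ref{density}(1). Hence $1\in H$. Finally, let $x\in H$. Since $B(0,1)=K$ and $\nu(D(0,1,x))<1$, there is $\lambda\in K$ with $x+\lambda\in X_{10}$, whence $x\in X_9$. This proves Claim~\ref{C3}.

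\begin{claim}\label{C4}
If $x\in H$ and $u\in sE$, then $\kappa(D(h,c,ux))\leqslant\gamma$ for all $h,c\in X_4$.
\end{claim}

Otherwise, by Proposition~\ref{density}(2), there is $a\in K$ such that the set
\[\{\lambda\in K\colon a+u\lambda\in D(h,c,ux)\}=D(h+ca,cu,x)\]
has $\kappa$-measure greater than $1-\gamma$. The elements $h+ca$ and $cu$ lie in $X_0$. By Proposition~\ref{density}(1), the set $B(h+ca,cu)$ has at least two elements, so they in fact lie in $X_6$ by \eqref{eq:bound}. But $\nu(D(h+ca,cu,x))>1-2\gamma>3/4$, which contradicts $x\in H$. This proves Claim~\ref{C4}.

Let $x,y\in H$ and $u,u'\in sE$. By Claim~\ref{C3}, one has $ux+u'y\in X_7$. For $h,c\in X_6$, one has $h+c(ux)\in X_4$ and
\[D(h,c,ux+u'y)\subset D(h,c,ux)\cup D(h+c(ux),c,u'y).\]
By Claim~\ref{C4}, the left-hand side has $\kappa$-measure at most $2\gamma$, hence $\nu$-measure at most $3\gamma$. We have shown that
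\begin{equation}\label{eq:closed}
uH+u'H\subset H\quad\text{for all }u,u'\in sE.
\end{equation}
Consider the sets
\[R=\{r\in H\colon rH\subset H\}\quad\text{and}\quad F=\{ab^{-1}\colon a,b\in R,\ b\neq0\}\subset X_7.\]
The set $R$ contains $0$ and $1$ and is closed under multiplication. By \eqref{eq:closed} and Claim~\ref{C3}, it contains $sE$. If $a,b\in R$ and $x\in H$, then $s(a-b)x=s(ax)+(-s)(bx)$ lies in $H$ by \eqref{eq:closed}. This applies in particular to $x=1$, so $s(a-b)\in R$.

It follows that $F$ contains $0$ and $1$ and is closed under multiplication and inversion. It is closed under subtraction, and hence under addition, because
\[ab^{-1}-a'b'^{-1}=\big(s(ab'-a'b)\big)(sbb')^{-1}.\]
So $F$ is a subfield of $X_0$. It contains every $t\in E$, as $t=(st)s^{-1}$. Finally, $F$ is defined by $\theta(x,\bar\lambda)$ for a formula $\theta$ over $A$ that does not depend on $E$. Lemma~\ref{hull} concludes the proof.
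\end{proof}

Properties of NIP fields that survive directed intersections now pass to type-definable fields. We use the following two.

\begin{fact}[{\cite[Theorem 4.3 and Corollary 4.5]{KSW}}]\label{KSW}
An infinite NIP field of characteristic $p$ is Artin-Schreier closed and contains an algebraic closure of $\mathbf F_p$.
\end{fact}

\begin{fact}[Johnson {\cite[Theorem 2.8]{Joh}}]\label{Joh}
An NIP valued field of characteristic $p$ is henselian.
\end{fact}

\begin{corollary}\label{AS}
Let $K$ be an infinite field of characteristic $p$ that is type-definable in an NIP theory. Then $K$ has no Artin-Schreier extension. More generally, $p$ divides the degree of no finite separable extension of $K$. Moreover, $K$ contains $\mathbf F_p^{alg}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $K$ is an intersection of definable subfields $F$ of a single field. By Fact~\ref{KSW}, the polynomials $T^p-T-a$ with $a\in K$, and all nonzero polynomials over $\mathbf F_p$, split in every $F$. So they split in $K$. If $K$ had a finite separable extension of degree divisible by $p$, the Galois group of its normal closure would have an element of order $p$. The fixed field of this element would have an Artin-Schreier extension. But this field is finite over $K$, hence isomorphic to a type-definable field, a contradiction.
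\end{proof}

\begin{corollary}\label{hens}
Let $K$ be a field of characteristic $p$ that is type-definable in an NIP theory, and let $Z$ be a definable set such that $K\cap Z$ is a valuation ring of $K$. Then this valuation ring is henselian.
\end{corollary}

\begin{proof}
Add the parameters of $Z$ to $A$. Being a valuation ring is expressed by finitely many universal statements. So we may choose $X_0$ such that $F\cap Z$ is a valuation ring of $F$ for every subfield $F$ of $X_0$. Write $v$ for the corresponding valuations. Let $f$ be a polynomial over $K\cap Z$, and let $a\in K\cap Z$ satisfy $v(f(a))>0=v(f'(a))$. By Fact~\ref{Joh}, each $A$-definable subfield $F\supset K$ of $X_0$ contains exactly one root $b$ of $f$ with $v(b-a)>0$. These fields form a directed family, so $b$ does not depend on $F$, and $b\in K$ by Theorem~\ref{main}.
\end{proof}

\section{The \texorpdfstring{$n$}{n}-dependent and \texorpdfstring{$\rm NTP_2$}{NTP2} cases}

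We no longer assume that the theory is NIP. Hempel showed that infinite $n$-dependent fields are Artin-Schreier closed \cite{Hem}, and Chernikov, Kaplan and Simon that \NTP{} fields have finitely many Artin-Schreier extensions \cite[Theorem 3.1]{CKS}. For type-definable fields, the number of these extensions was known to be bounded in simple theories \cite[Theorem 3.2]{KSW}. We treat type-definable fields in both larger classes, using variants of the formulas isolated by Boissonneau \cite[Theorem 1.1]{Boi}.

\begin{definition}[Shelah]
A theory is \emph{$n$-dependent} if for every formula $\phi(y;x_1,\dots,x_n)$, where the variables may be tuples, there is $m\in\mathbf N$ such that no product of $n$ sets of size $m$ has all its subsets cut out by instances $\phi(c;x_1,\dots,x_n)$. A theory is \NTP{} if there are no formula $\psi(y;z)$ and array $(a_{i,j})_{i,j\in\mathbf N}$ such that the formulas $\psi(y;a_{i,j})$ of each row $i$ are pairwise inconsistent, while $\{\psi(y;a_{i,f(i)})\colon i\in\mathbf N\}$ is consistent for every $f\colon\mathbf N\to\mathbf N$.
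\end{definition}

Write $\wp(x)=x^p-x$. The next lemma is a form of the fact that the group
\[\{\bar x\colon b_1^{-1}\wp(x_1)=\dots=b_m^{-1}\wp(x_m)\}\]
is isomorphic to the additive group when the $b_i$ are linearly independent over $\mathbf F_p$. This fact underlies \cite{KSW}, \cite{Hem} and \cite[Section 4]{Mil}, and Bays made it explicit by means of Moore matrices in the appendix of \cite{CH}. What matters here is that cosets of $\wp(K)$ can be prescribed, and not only avoided.

\begin{lemma}\label{moore}
Let $k\subset K$ be fields of characteristic $p$ with $k$ perfect, and let $b_1,\dots,b_m\in k$ be linearly independent over $\mathbf F_p$. For any $c_1,\dots,c_m\in K$, there is $y\in K$ such that $b_iy\in c_i+\wp(K)$ for all $i$.
\end{lemma}

\begin{proof}
The square matrix with entries $b_i^{p^{-j}}$, for $1\leqslant i\leqslant m$ and $0\leqslant j<m$, is invertible. Indeed, up to the order of its columns, it is the Moore matrix of the $\mathbf F_p$-independent elements $b_i^{p^{1-m}}$. So there are $z_0,\dots,z_{m-1}\in K$ with $\sum_jb_i^{p^{-j}}z_j=c_i$ for all $i$. Put $y=\sum_jz_j^{p^j}$. Since $x^p\equiv x$ modulo $\wp(K)$, one has
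\[b_iy=\sum_j\left(b_i^{p^{-j}}z_j\right)^{p^j}\equiv c_i\pmod{\wp(K)}.\qedhere\]
\end{proof}

\begin{theorem}\label{beyond}
Let $K$ be an infinite type-definable field of characteristic $p$.
\begin{enumerate}
\item If the theory is $n$-dependent for some $n\geqslant1$, then $K$ has no Artin-Schreier extension.
\item If the theory is \NTP{}, then $\wp(K)$ has bounded index in $K$, so $K$ has boundedly many Artin-Schreier extensions.
\end{enumerate}
\end{theorem}

\begin{proof}
We extend the operations of $K$ to definable maps as in Section~\ref{S:nbhd}. By saturation, $\wp(K)$ is type-definable, and the perfect field $k=\bigcap_iK^{p^i}$ contains an element $\tau$ transcendental over $\mathbf F_p$.

(1) Suppose that $c\in K\setminus\wp(K)$. By compactness, some definable set $Z$ contains $\wp(K)$ and is disjoint from $c+\wp(K)$. Given $m\geqslant1$, put $S_j=\{\tau^{im^{j-1}}\colon0\leqslant i<m\}$ for $1\leqslant j\leqslant n$. As $\bar x$ ranges over $S_1\times\dots\times S_n$, the products $x_1\cdots x_n$ are distinct powers of $\tau$, so they are linearly independent over $\mathbf F_p$. For any $J\subset S_1\times\dots\times S_n$, Lemma~\ref{moore} provides $y\in K$ such that $x_1\cdots x_ny$ lies in $\wp(K)$ for $\bar x\in J$, and in $c+\wp(K)$ for the other $\bar x$. So the formula $x_1\cdots x_ny\in Z$ contradicts $n$-dependence.

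(2) Suppose that the index is unbounded. By the Erd\H os-Rado Theorem, there are a definable set $Z\supset\wp(K)$ and elements $(c_j)_{j\in\mathbf N}$ of $K$ with $c_j-c_{j'}\notin Z$ whenever $j<j'$. By compactness, there are definable sets $Y\supset K$ and $Z'\supset\wp(K)$ such that, for all $x,y,w,w'\in Y$,
\[(xy-w\in Z'\text{ and }xy-w'\in Z')\implies w-w'\in Z.\]
Let $\psi(y;x,w)$ say that $y\in Y$ and $xy-w\in Z'$. For fixed $i$, the formulas $\psi(y;\tau^i,c_j)$ are pairwise inconsistent. For every $f\colon\mathbf N\to\mathbf N$, the set $\{\psi(y;\tau^i,c_{f(i)})\colon i\in\mathbf N\}$ is finitely satisfiable in $K$ by Lemma~\ref{moore}. So the theory is not \NTP{}.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{main} holds in $n$-dependent or \NTP{} theories. Nor do we know whether it holds for division rings in NIP theories: the proof of Proposition~\ref{absorb} uses that the elements of $E$ commute.
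\end{remark}

\end{document}
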